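\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bL}{\mathbb{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\DeltaL}{\Delta_{\bL,\eta}}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title[Small TT-tensors and vanishing Yamabe invariant]
{A short proof of the small TT-tensor theorem for vanishing Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of R.~Gicquaud: if the Yamabe invariant
vanishes and the mean curvature satisfies an explicit inequality, the conformal
constraint equations are solvable for every non-zero TT-tensor that is small in
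$L^2$. The proof applies Schauder's theorem once, to a truncated system. It needs
no existence theory for the Lichnerowicz equation and no iteration on Lebesgue
exponents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In its thin sandwich form (see \cite{BartnikIsenberg, MaxwellCTS}), the conformal
method builds vacuum initial data for Einstein's equations out of
\begin{itemize}
 \item a closed connected Riemannian manifold $(M,g)$ of dimension $n\geq 3$,
 \item a function $\tau$, the mean curvature,
 \item a TT-tensor $\sigma$, that is, a symmetric 2-tensor with zero trace and
 zero divergence,
 \item a positive function $\eta$.
\end{itemize}
The unknowns are a function $\phi>0$ and a vector field $W$. They must solve the
Lichnerowicz equation and the vector equation,
\begin{subequations}\label{system}
\begin{align}
-\frac{4(n-1)}{n-2}\Delta\phi+\scal\,\phi
 &=-\frac{n-1}{n}\tau^2\phi^{N-1}
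   +\Big|\sigma+\frac{\bL W}{2\eta}\Big|^2\phi^{-N-1},\label{eqLich}\\
\DeltaL W&=\frac{n-1}{n}\phi^N\nabla\tau,\label{eqVector}
\end{align}
\end{subequations}
where $N=\frac{2n}{n-2}$, $\bL W$ is the trace-free part of $\mathcal{L}_Wg$ and
$\DeltaL W=\divg\big(\frac{1}{2\eta}\bL W\big)$.

When the Yamabe invariant $\cY_g$ is positive, M.~Holst, G.~Nagy and
G.~Tsogtgerel \cite{HNT} and D.~Maxwell \cite{MaxwellNonCMC} solved the
constraints for arbitrary $\tau$ and small $\sigma$. T.~C.~Nguyen \cite{Nguyen}
showed that smallness in $L^2$ is enough, see also \cite{GicquaudNguyen}. This case
was revisited in \cite{GicquaudUniqueness}, following \cite{Pailleron}, and by a
contraction argument in \cite{CoudrayGicquaud}. Both \cite{GicquaudUniqueness} and
\cite{CoudrayGicquaud} rely on the solution map of the Lichnerowicz equation and on
an iteration on Lebesgue exponents.

When $\cY_g=0$, the operator on the left of \eqref{eqLich} has a kernel, spanned by
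a positive function $\phi_0$. Define $\Wbar$ by
$\DeltaL\Wbar=\frac{n-1}{n}\phi_0^N\nabla\tau$. R.~Gicquaud
\cite[Theorem~4.4]{Gicquaud} proved that, if
\begin{equation}\label{eqCondition}
 \int_M\frac{|\bL\Wbar|^2}{4\eta^2}\,\phi_0^{-N}d\mu^g
 <\frac{n-1}{n}\int_M\tau^2\phi_0^N d\mu^g,
\end{equation}
then \eqref{system} has a solution for every $\sigma\not\equiv0$ that is small in
$L^2$. We reprove this result under the same assumptions, as
Theorem~\ref{thmMain}. In particular, the smallness threshold does not depend on any
stronger norm of $\sigma$.

The only earlier proof we know of is that of \cite{Gicquaud}. It first solves the
Lichnerowicz equation with rough coefficients. It then splits $\phi^N$ into a
weighted mean and a remainder, and finds a two-parameter invariant set from a
weighted Sobolev inequality, a moment inequality and the implicit function theorem.
An iteration on Lebesgue exponents and a separate compactness argument complete the
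proof. Three observations allow us to dispense with these steps.
\begin{itemize}
 \item After truncating $\phi$ between two constants and capping a Lebesgue norm of
 $\phi^N$, Schauder's theorem applies to a map that involves only linear equations.
 It remains to see that the truncations are inactive at a fixed point.
 \item For the pointwise truncation, two multiples of one function serve as barriers.
 A single interpolation inequality keeps the upper one below the truncation level.
 \item For the cap, condition \eqref{eqCondition} says that a certain continuous
 homogeneous functional is negative on the constants. It is then negative near the
 constants, and elsewhere the Poincar\'e inequality controls it.
\end{itemize}

Several ingredients are borrowed. The reduction to $\scal\equiv0$, the exponents
$q$ and $t_0$ below, the energy identity \eqref{eqEnergy} and the idea that $\phi^N$
is almost constant are all in \cite{Gicquaud}; for identities of this type see also
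\cite{DGH, GicquaudNguyen}. Barriers made from the solution of a linear equation are
classical \cite{Isenberg, MaxwellRough, GicquaudLich}, and truncating the
nonlinearity is a usual device of the method of sub- and supersolutions. The cap is
the radial retraction from the proof of Schaefer's fixed point theorem, a theorem
that Nguyen applied to the constraints in \cite{Nguyen}.

Section~\ref{secPrelim} lists the assumptions and treats the linear equations.
Section~\ref{secEstimates} proves one estimate for each truncation, and
Section~\ref{secTruncation} concludes. Besides linear elliptic theory and Sobolev
inequalities, the only result used without proof is Schauder's theorem.

\section{Preliminaries}\label{secPrelim}

We fix $p>n$ and $t>t_0:=\frac{2n(n-1)}{3n-2}$, and we assume throughout that
\begin{itemize}
 \item $g\in W^{2,p/2}$ has $\cY_g=0$ and no non-zero conformal Killing vector field,
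 \item $\eta\in W^{1,p}$ is positive,
 \item $\tau\in W^{1,t}$ satisfies \eqref{eqCondition}.
\end{itemize}
As in \cite{Gicquaud}, the hypothesis $\cY_g=0$ enters only through the positive
function $\phi_0\in W^{2,p/2}$. We write $\|\cdot\|_r$ for the $L^r$-norm. The letter
$C$ stands for positive constants that depend only on $M,g,\eta,\tau,p,t$, and never
on $\sigma$. We set
\[
 a=\frac{4(n-1)}{n-2},\qquad \beta=\sqrt{\frac{n-1}{n}}\,\tau,\qquad
 q=\frac N2+1=\frac{2(n-1)}{n-2},\qquad \alpha=\frac Nq=\frac{n}{n-1}.
\]

\begin{proposition}\label{propLinear}
Let $\frac{2n}{n+2}\leq s\leq\frac p2$. Then $1-a\Delta$ and $\DeltaL$ are
isomorphisms from $W^{2,s}$ to $L^s$, and $\Delta$ is an isomorphism between the
subspaces of functions with zero mean.
\end{proposition}

\begin{proof}
We recall the standard argument. In coordinates, the three operators are elliptic,
with coefficients of order two, one and zero in $C^0$, $L^p$ and $L^{p/2}$
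respectively. Since $p>n$, the lower order terms are compact from $W^{2,s}$ to $L^s$.
The principal part $P$ obeys the elliptic estimate
$\|v\|_{W^{2,s}}\leq C_s(\|Pv\|_s+\|v\|_s)$, see \cite{ADN}. So the operators are
semi-Fredholm, and their index does not change when $(g,\eta)$ is moved along a
segment to a smooth pair \cite[Chapter~IV, \S5]{Kato}. By formal self-adjointness,
this index is zero. As $W^{2,s}\subset W^{1,2}$, integration by parts shows that
$1-a\Delta$ and $\DeltaL$ are injective, that the kernel of $\Delta$ consists of the
constants, and that its range consists of functions with zero mean.
\end{proof}

We make two normalizations. First, scale $\phi_0$ so that
$\int_M\phi_0^Nd\mu^g=1$, which does not affect \eqref{eqCondition}. The system
\eqref{system} is invariant \cite{MaxwellCTS} under the substitution
\[
 (g,\eta,\tau,\sigma;\phi,W)\mapsto
 (\phi_0^{N-2}g,\ \phi_0^N\eta,\ \tau,\ \phi_0^{-2}\sigma;\ \phi/\phi_0,\ W).
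\]
This substitution preserves TT-tensors, condition \eqref{eqCondition} and all
regularity classes, and changes norms only by bounded factors. We may thus assume
that $\scal\equiv0$, $\phi_0\equiv1$ and $M$ has volume one.

Second, a direct computation gives
\begin{equation}\label{eqExponents}
 \frac1q+\frac1{t_0}=\frac{n+2}{2n},\qquad \frac1{nq}+\frac1{t_0}=\frac2n.
\end{equation}
Since $t>t_0$, we can decrease $p$, keeping $p>n$, until
\begin{equation}\label{eqP}
 \frac1{nq}+\frac1t\leq\frac2p.
\end{equation}
Then $\beta\in W^{1,p/2}\subset L^p$. The original value of $p$ will be restored in
the proof of Theorem~\ref{thmMain}.

For $u\in L^q$, we define
\[
 Tu:=\frac{\bL W}{2\eta},\qquad\text{where}\quad
 \DeltaL W=\frac{n-1}{n}u\nabla\tau .
\]
For $A\in L^p$ and $y>0$, we put $F_A(y):=A^2y^{-N-1}-\beta^2y^{N-1}$. At each point
of $M$, this is a non-increasing function of $y$. The system \eqref{system} now reads
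\begin{equation}\label{eqReduced}
 -a\Delta\phi=F_A(\phi),\qquad A=|\sigma+T\phi^N|,
\end{equation}
and condition \eqref{eqCondition} reads
\begin{equation}\label{eqGap}
 \gamma:=\tfrac12\big(\|\beta\|_2-\|T1\|_2\big)>0.
\end{equation}

\begin{lemma}\label{lmT}
For every $u\in L^q$ and every TT-tensor $\sigma\in L^2$,
\begin{align}
 \|Tu\|_2+\|\beta u\|_2&\leq C\|u\|_q,\label{eqT2}\\
 \|Tu\|_p&\leq C\|u\|_q^{1/n}\|u\|_\infty^{1-1/n}
   \quad\text{if $u$ is bounded},\label{eqTp}\\
 \|\sigma\|_2&\leq C\|\sigma+Tu\|_2.\label{eqTlow}
\end{align}
\end{lemma}

\begin{proof}
We use Proposition~\ref{propLinear} and the inequalities of Sobolev and H\"older.
With $s=\frac{2n}{n+2}$, the first relation in \eqref{eqExponents} gives
\[
 \|Tu\|_2\leq C\|u\nabla\tau\|_s\leq C\|u\|_q\|\nabla\tau\|_{t_0}.
\]
Also $\|\beta u\|_2\leq\|\beta\|_{2(n-1)}\|u\|_q$ and $W^{1,t_0}\subset L^{2(n-1)}$.
This proves \eqref{eqT2}. Next, $W^{2,p/2}\subset W^{1,p}$ and \eqref{eqP} give
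\[
 \|Tu\|_p\leq C\|u\nabla\tau\|_{p/2}\leq C\|u\|_{nq}
 \leq C\|u\|_q^{1/n}\|u\|_\infty^{1-1/n}.
\]
Finally, $\sigma$ is $L^2$-orthogonal to $\bL W=2\eta\,Tu$, so
$\int_M\eta|\sigma|^2d\mu^g\leq\int_M\eta|\sigma+Tu|^2d\mu^g$.
\end{proof}

\section{Two estimates for the Lichnerowicz equation}\label{secEstimates}

Given constants $0<m<K$, we denote the truncation of a function $\phi$ by
\[
 \phi_*:=\min\{\max\{\phi,m\},K\}.
\]
The first estimate tells us when this truncation is inactive.

\begin{lemma}\label{lmBarrier}
There is a constant $\Lambda=\Lambda(M,g,\tau,p)>0$ with the following property. For
all $K\geq2$ and $\ell>0$ there is $m\in(0,\frac12]$ such that, whenever
\begin{equation}\label{eqAdmissible}
 \|A\|_2\geq\ell\qquad\text{and}\qquad\Lambda\|A\|_p\leq K^q,
\end{equation}
every solution $\phi\in W^{2,p/2}$ of
\begin{equation}\label{eqTruncated}
 -a\Delta\phi+\phi-\phi_*=F_A(\phi_*)
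\end{equation}
satisfies $m\leq\phi\leq K$.
\end{lemma}

\begin{proof}
Let $k=\|A\|_2^2/\|\beta\|_2^2$, so that $A^2-k\beta^2$ has zero mean. Let
$z\in W^{2,p/2}\subset C^0$ solve
\[
 -a\Delta z=A^2-k\beta^2,\qquad\min z=0.
\]
By Proposition~\ref{propLinear}, $k+\max z\leq C\|A\|_p^2$. As $2q=N+2$, we can
choose $\Lambda$ so that \eqref{eqAdmissible} implies
\[
 k+\max z\leq Z:=(K/2)^{N+2}.
\]
For $\lambda>0$, the function $\psi_\lambda=\lambda(1+z/Z)$ takes its values in
$[\lambda,2\lambda]$, and
\[
 -a\Delta\psi_\lambda-F_A(\psi_\lambda)
 =A^2\Big(\frac\lambda Z-\psi_\lambda^{-N-1}\Big)
 +\beta^2\Big(\psi_\lambda^{N-1}-\frac{\lambda k}{Z}\Big).
\]
For $\lambda=K/2\geq1$ both brackets are non-negative, because
$\lambda/Z=\lambda^{-N-1}$ and $k\leq Z$. Since $N>2$, we can choose
$m\in(0,\frac12]$, independent of $A$, with
$(2m)^{N-1}\leq m\ell^2/(Z\|\beta\|_2^2)$. For $\lambda=m$ both brackets are then
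non-positive. So $\psi_+=\psi_{K/2}$ is a supersolution and $\psi_-=\psi_m$ is a
subsolution of $-a\Delta\psi=F_A(\psi)$, and both take their values in $[m,K]$.

On the set $\{\phi>\psi_+\}$ we have $\psi_+\leq\phi_*\leq\phi$, hence
\[
 -a\Delta(\phi-\psi_+)+(\phi-\phi_*)\leq F_A(\phi_*)-F_A(\psi_+)\leq0.
\]
Multiplying by $w=\max\{\phi-\psi_+,0\}$ and integrating, we get
\[
 a\|dw\|_2^2+\int_M(\phi-\phi_*)\,w\,d\mu^g\leq0.
\]
The integrand is non-negative, and it is positive wherever $\phi>K$. Thus
$\phi\leq K$. Likewise, on $\{\phi<\psi_-\}$ we have $\phi\leq\phi_*\leq\psi_-$ and
$-a\Delta(\psi_--\phi)+(\phi_*-\phi)\leq0$. Multiplying by $\max\{\psi_--\phi,0\}$
and integrating gives $\phi\geq m$.
\end{proof}

The second estimate is where the inequality \eqref{eqGap} does its work.

\begin{lemma}\label{lmEnergy}
If $A\in L^p$ and $\phi\in W^{2,p/2}$ is a positive solution of
$-a\Delta\phi=F_A(\phi)$, then
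\[
 \|T\phi^N\|_2+\gamma\|\phi^N\|_q\leq\|A\|_2+C\|A\|_2^\alpha.
\]
\end{lemma}

\begin{proof}
For $f\in L^N$, set
\[
 G(f):=\big\|T|f|^\alpha\big\|_2+\gamma\big\||f|^\alpha\big\|_q
 -\big\|\beta|f|^\alpha\big\|_2.
\]
Since $\alpha q=N$, the map $f\mapsto|f|^\alpha$ is continuous from $L^N$ to $L^q$.
By \eqref{eqT2}, $G$ is continuous on $L^N$ and $G(f)\leq C\|f\|_N^\alpha$. Moreover
$G$ is homogeneous of degree $\alpha$, and $G(1)=-\gamma<0$. Hence there is $r>0$
such that $G(f)<0$ whenever $\|f-c\|_N<rc$ for some constant $c>0$.

Now take $f=\phi^q$, so that $f^\alpha=\phi^N$, and let $c$ be the mean of $f$. If
$\|f-c\|_N<rc$, then $G(f)<0$. If not, the Sobolev--Poincar\'e inequality gives
\[
 \|f\|_N\leq(1+r^{-1})\|f-c\|_N\leq C\|df\|_2.
\]
In both cases $G(f)\leq C\|df\|_2^\alpha$, that is,
\[
 \|T\phi^N\|_2+\gamma\|\phi^N\|_q\leq\|\beta\phi^N\|_2+C\|df\|_2^\alpha.
\]
On the other hand, multiplying the equation by $\phi^{N+1}$ and integrating yields
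\begin{equation}\label{eqEnergy}
 \frac{3n-2}{n-1}\|df\|_2^2+\|\beta\phi^N\|_2^2=\|A\|_2^2.
\end{equation}
So $\|\beta\phi^N\|_2$ and $\|df\|_2$ are both at most $\|A\|_2$.
\end{proof}

\section{A truncation argument}\label{secTruncation}

Let $\sigma\in L^p$ be a non-zero TT-tensor. We choose, in this order,
\begin{itemize}
 \item $\delta=2\|\sigma\|_2/\gamma$,
 \item $K\geq2$ such that $\Lambda\|\sigma\|_p\leq\frac12K^q$,
 \item $\ell=\|\sigma\|_2/C$, with the constant $C$ of \eqref{eqTlow},
 \item $m$ as given by Lemma~\ref{lmBarrier} for these $K$ and $\ell$.
\end{itemize}
For any $\phi\in C^0(M)$ we set
\[
 \rho_\phi:=\min\Big\{1,\frac{\delta}{\|\phi_*^N\|_q}\Big\},\qquad
 u_\phi:=\rho_\phi\,\phi_*^N,\qquad A_\phi:=|\sigma+Tu_\phi|,
\]
and
\[
 \Psi(\phi):=(1-a\Delta)^{-1}\big(\phi_*+F_{A_\phi}(\phi_*)\big).
\]

\begin{proposition}\label{propFixed}
The map $\Psi:C^0\to C^0$ has a fixed point. There is $\delta_0>0$, independent of
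$\sigma$, such that for $\delta\leq\delta_0$ every fixed point $\phi$ is a positive
solution of \eqref{eqReduced} with $\|\phi^N\|_q\leq\delta$.
\end{proposition}

\begin{proof}
By construction, $\|u_\phi\|_q\leq\delta$ and $0\leq u_\phi\leq K^N$. Since
$N(1-\frac1n)=q$, Lemma~\ref{lmT} gives, for all $\phi\in C^0$,
\begin{equation}\label{eqA}
 \ell\leq\|A_\phi\|_2\leq C\delta,\qquad
 \|A_\phi\|_p\leq\|\sigma\|_p+C\delta^{1/n}K^q.
\end{equation}
By \eqref{eqTp}, the map $\phi\mapsto A_\phi$ is continuous from $C^0$ to $L^p$. As
$m\leq\phi_*\leq K$, the map $\phi\mapsto\phi_*+F_{A_\phi}(\phi_*)$ is continuous
from $C^0$ to $L^{p/2}$ and has bounded range. The embedding
$W^{2,p/2}\subset C^0$ is compact, so $\Psi$ is continuous with relatively compact
range. By Schauder's theorem \cite[Corollary~11.2]{GT}, such a self-map of a Banach
space has a fixed point.

Any fixed point $\phi$ lies in $W^{2,p/2}$ and solves \eqref{eqTruncated} with
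$A=A_\phi$. If $\delta$ is so small that $\Lambda C\delta^{1/n}\leq\frac12$, then
\eqref{eqA} implies \eqref{eqAdmissible}, and Lemma~\ref{lmBarrier} shows that
$\phi=\phi_*$. Therefore $\phi$ is positive and
\[
 -a\Delta\phi=F_A(\phi),\qquad A=|\sigma+\rho_\phi T\phi^N|.
\]
Since $\rho_\phi\leq1$, we have $\|A\|_2\leq\|\sigma\|_2+\|T\phi^N\|_2$. Together
with $\|A\|_2\leq C\delta$, Lemma~\ref{lmEnergy} gives
\[
 \|T\phi^N\|_2+\gamma\|\phi^N\|_q\leq\|\sigma\|_2+\|T\phi^N\|_2+C\delta^\alpha.
\]
The terms $\|T\phi^N\|_2$ cancel and leave
$\|\phi^N\|_q\leq\frac\delta2+C\delta^\alpha$. As $\alpha>1$, the right-hand side is
at most $\delta$ when $\delta$ is small. So $\rho_\phi=1$ and $\phi$ solves
\eqref{eqReduced}. Neither smallness condition on $\delta$ involves $K$, $m$ or
$\|\sigma\|_p$.
\end{proof}

We can now state the theorem of \cite{Gicquaud}. We spell out the assumptions that
are standing hypotheses there, including $\sigma\not\equiv0$, without which the
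statement already fails for constant $\tau$.

\begin{theorem}\label{thmMain}
Let $M$ be a closed connected manifold of dimension $n\geq3$, let $p>n$ and
$t>\frac{2n(n-1)}{3n-2}$. Let $g\in W^{2,p/2}$ be a metric with $\cY_g=0$ and without
non-zero conformal Killing vector fields, let $\eta\in W^{1,p}$ be positive, and let
$\tau\in W^{1,t}$ satisfy \eqref{eqCondition}. Then there is
$\varepsilon_0=\varepsilon_0(M,g,\eta,\tau,p,t)>0$ such that, for every TT-tensor
$\sigma\in L^p$ with
\[
 0<\|\sigma\|_{L^2}\leq\varepsilon_0,
\]
the system \eqref{system} has a solution $(\phi,W)$ with $\phi>0$ and
$\phi,W\in W^{2,s}$, where $s=\min\{p/2,t\}$. This solution satisfies
$\|\phi^N\|_{L^{N/2+1}}\leq C\|\sigma\|_{L^2}$.
\end{theorem}

\begin{proof}
After the normalizations of Section~\ref{secPrelim}, Proposition~\ref{propFixed}
gives the solution and the estimate, with $\varepsilon_0=\gamma\delta_0/2$. It
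remains to return to the original value of $p$. The function $\phi$ is continuous and
positive, so $\phi^N\nabla\tau\in L^s$, and $W\in W^{2,s}$ by
Proposition~\ref{propLinear}. Since $s>n/2$, we have $W^{1,s}\subset L^{2s}$, so
$\bL W$, $\tau$ and $\sigma$ all belong to $L^{2s}$. Hence
$(1-a\Delta)\phi\in L^s$, and Proposition~\ref{propLinear} gives $\phi\in W^{2,s}$.
\end{proof}

\end{document}
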